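\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\sfd}{{\mathsf d}}
\newcommand{\mm}{{\mathsf m}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Measure rigidity with and without branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the role of non-branching in the measure rigidity theorems of Cavalletti--Mondino and Kell for the qualitative measure contraction property.

First we show that it suffices to assume it for one of the two measures. If a proper geodesic space carries an essentially non-branching, qualitatively non-degenerate measure of full support, then every non-degenerate measure of full support is equivalent to it. No uniform estimate is required of the second measure, and on a non-branching space none is required of either.

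Then we show that the assumption cannot be removed from both. We construct a geodesic distance on a square, bi-Lipschitz to the Euclidean one, for which the Lebesgue measure and a singular measure both satisfy the qualitative measure contraction property.
\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property $\MCP(K,N)$ of Ohta \cite{Ohta} and Sturm \cite{Sturm} expresses a lower Ricci curvature bound by limiting the mass that a set can lose when it slides along geodesics towards a point. It involves both a distance and a measure, and one may ask how far the first determines the second. The results on this question use three weaker conditions, recalled in Definition \ref{D:contraction}. In increasing order of strength they are \emph{non-degeneracy}, \emph{qualitative non-degeneracy} and the \emph{qualitative $\MCP$}. The first only asks that sets of positive measure contract to sets of positive measure.

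Cavalletti and Mondino \cite{CM} proved that a non-degenerate measure in $\R^d$ is absolutely continuous with respect to the Lebesgue measure of the affine span of its support. In a metric space they proved that $\mm\ll\mu$ when both measures are essentially non-branching and satisfy the qualitative $\MCP$, $\mu$ is a \emph{reference measure}, and $\mm$ is concentrated on the \emph{inversion points} of $\mu$. Kell \cite{Kell} removed the last two assumptions. Using a condition of Cavalletti and Huesmann \cite{CH}, he showed that any two essentially non-branching, qualitatively non-degenerate measures are equivalent. To our knowledge this is the best result in general metric spaces; for Riemannian manifolds see also Han \cite{Han}. Two questions remain.
\begin{itemize}
\item Is non-degeneracy of the second measure enough, as it is in $\R^d$?
\item Can essential non-branching be dropped altogether?
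\end{itemize}
The answer to the first is affirmative.

\begin{theorem}\label{T:1}
Let $(X,\sfd)$ be a proper geodesic space, and let $\mm,\nu$ be non-degenerate Radon measures with support $X$. Assume one of the following:
\begin{itemize}
\item[(a)] $\mm$ is essentially non-branching and qualitatively non-degenerate;
\item[(b)] $(X,\sfd)$ is non-branching.
\end{itemize}
Then $\nu\ll\mm$ and $\mm\ll\nu$.
\end{theorem}

In case (a) the essential non-branching of $\nu$ thus becomes a conclusion, since it depends only on the null sets. Case (b) contains no uniform estimate at all.

The answer to the second question is negative, even in the plane and even if every other hypothesis of \cite[Theorem 1.2]{CM} is kept.

\begin{theorem}\label{T:2}
There exist a closed square $X\subset\R^2$, a geodesic distance $\sfd$ on $X$ bi-Lipschitz to the Euclidean one, and a finite measure $\nu$ with support $X$ such that:
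\begin{itemize}
\item[(i)] $\nu$ is singular with respect to $\Leb^2$;
\item[(ii)] both $(X,\sfd,\Leb^2)$ and $(X,\sfd,\nu)$ satisfy the qualitative $\MCP$;
\item[(iii)] both measures are reference measures, and each is concentrated on the inversion points of the other.
\end{itemize}
\end{theorem}

Branching $\MCP$ spaces were already known to violate topological rigidity, by the examples of Ketterer and Rajala \cite{KR}. Mutually singular measures supporting Poincar\'e inequalities were found by Schioppa \cite{Sch} on an inverse limit of graphs. The difficulty in Theorem \ref{T:2} is that the fraction of mass lost must tend to zero for short contractions. This rules out the abrupt merging of geodesics that occurs at the vertices of a graph.

Theorem \ref{T:1} is proved in Section \ref{S:unique}. The idea of looking at geodesics from typical points of one measure to typical points of the other is Kell's. We use it with the product coupling and average in time.

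In Section \ref{S:metric} we define the distance of Theorem \ref{T:2} by counting crossings with a random curve. This is the integral-geometric construction of Busemann \cite{Bus}, see also \cite{APB}, except that our curves cross each other repeatedly at all scales. As a result the geodesics joining any two points fill a set with non-empty interior. In Section \ref{S:contraction} we choose for $\nu$ a Riesz product whose oscillations average out across these sets. Its singularity is proved as in Kakutani's theorem \cite{Kak}.

Our construction gives no rate for the loss of mass, and we do not claim that the example satisfies $\MCP(K,N)$. Whether two $\MCP(K,N)$ measures must be equivalent when neither is essentially non-branching is not decided here.

\section{Setting}

Throughout, $(X,\sfd)$ is proper and geodesic. Geodesics are minimizing and parametrized on $[0,1]$ with constant speed. We write $\sfd_o=\sfd(o,\cdot)$ and
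\begin{gather*}
I(x,y)=\{z:\sfd(x,z)+\sfd(z,y)=\sfd(x,y)\},\\
A_{t,o}=\{\gamma_t:\gamma\text{ geodesic},\ \gamma_0\in A,\ \gamma_1=o\}.
\end{gather*}
If $A$ is compact, so is $A_{t,o}$.

\begin{definition}\label{D:contraction}
A Radon measure $\mm$ with support $X$ is \emph{non-degenerate} if $\mm(A_{t,o})>0$ for all $o\in X$, $t\in(0,1)$ and compact $A$ with $\mm(A)>0$. It is \emph{qualitatively non-degenerate} if for each ball there is $f:(0,1)\to(0,\infty)$ with $\limsup_{t\to0}f(t)>1/2$ such that
\[
\mm(A_{t,o})\ge f(t)\,\mm(A)
\]
for all points $o$ and compact sets $A$ in that ball. It satisfies the \emph{qualitative $\MCP$} if $f$ can be chosen continuous on $[0,1]$, with $f(0)=1$ and $f(1)=0$.
\end{definition}

By inner regularity, Borel sets may be used instead of compact ones. Following \cite{CM}, $z$ is an \emph{inversion point} of $\mu$ if some measure concentrated on $\{(x,y):z\in I(x,y)\}$ has first marginal $\mu$ and second marginal absolutely continuous with respect to $\mu$. A non-zero $\mu$ is a \emph{reference measure} if $\mu$-a.e.\ point is an inversion point.

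\subsection{Non-branching conditions}
A set of geodesics is \emph{non-branching} if any two of them that agree on a non-trivial interval coincide. The space is non-branching if the set of all geodesics is. A measure $\mm$ is \emph{essentially non-branching} \cite{RS} if every $W_2$-optimal dynamical plan between measures $\mu_0,\mu_1\ll\mm$ is concentrated on a non-branching set. We use the following result, stated in the introduction of \cite{Kell}.

\begin{theorem}[Kell]\label{T:Kell}
Let $\mm$ be essentially non-branching and qualitatively non-degenerate, and let $\mu_0,\mu_1\in\mathcal P_2(X)$ with $\mu_0\ll\mm$. Then there is exactly one optimal dynamical plan from $\mu_0$ to $\mu_1$, and its endpoint coupling is induced by a map.
\end{theorem}

\begin{lemma}\label{L:rays}
Under the assumptions of Theorem \ref{T:1}, for every $o\in X$ and $\mm$-a.e.\ $z\ne o$:
\begin{itemize}
\item[(H1)] there is only one geodesic from $z$ to $o$;
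\item[(H2)] if $z\in I(o,x)\cap I(o,x')$ and $\sfd_o(x)=\sfd_o(x')$, then $x=x'$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). Every measurable selection of geodesics to $o$ gives an optimal dynamical plan with $\mu_1=\delta_o$. Hence (H1) follows from Theorem \ref{T:Kell} and the measurable selection theorem.

For $t\in(0,1)$ let $\Gamma_t$ be the closed set of pairs $(z,x)$ with $z\in\{x\}_{t,o}$. A compactly supported plan concentrated on $\Gamma_t$ is optimal, because the $1$-Lipschitz map $\sfd_o$ sends it to a monotone plan on $\R$ with the same cost. Suppose that the points $z$ with two partners in $\Gamma_t$ had positive measure. The average of two distinct measurable selections would then be an optimal plan not induced by a map. So almost every $z$ has at most one partner for each rational $t$, and (H2) follows by continuity of geodesics.

Assume (b). Then (H2) holds for every $z\ne o$. Let $A$ be a compact set of points violating (H1). No point of $A$ is interior to a geodesic issuing from $o$, so by (H2) the sets $A_{t,o}$, $t\in(0,1)$, are pairwise disjoint. They cannot all have positive measure. Hence $\mm(A)=0$.
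\end{proof}

\section{Uniqueness of non-degenerate measures}\label{S:unique}

\begin{proof}[Proof of Theorem \ref{T:1}]
Let $G$ be the Borel set of pairs $(x,y)$ joined by a unique geodesic $\gamma^{xy}$, which depends continuously on $(x,y)\in G$. By (H1), $G$ has full measure for $\mm\otimes\nu$ and for $\nu\otimes\mm$.

Let $(\lambda,\lambda')$ be either $(\mm,\nu)$ or $(\nu,\mm)$, and suppose that $\lambda\not\ll\lambda'$. Choose a Borel set $N$ with
\[
\lambda'(N)=0,\qquad\lambda(N)>0,\qquad\lambda|_{X\setminus N}\ll\lambda'.
\]

\textbf{Step 1.}
Fix $x\in X$ and $t\in(0,1)$. The set of $y$ with $(x,y)\in G$ and $\gamma^{xy}_t\in N$ is $\lambda'$-null, since every compact subset $B$ of it has $B_{1-t,x}\subset N$. By Fubini's theorem, $\gamma_t^{xy}\notin N$ for $\lambda\otimes\lambda'\otimes\Leb^1$-a.e.\ $(x,y,t)$. We can therefore find a point $o$ and a compact set $A\subset N\setminus\{o\}$ with $\lambda(A)>0$ such that every $x\in A$ satisfies
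\begin{equation}\label{E:avoid}
(x,o)\in G,\qquad \gamma^{xo}_t\notin N\quad\text{for a.e. }t.
\end{equation}

\textbf{Step 2.}
We claim that $\mm(A_{t,o})=0$ for a.e.\ $t$. Let $z\ne o$ satisfy (H2), and let $A(z)=\{x\in A:z\in I(o,x)\}$. If this compact set is non-empty, let $\bar x$ be a point of it farthest from $o$. The geodesic $\gamma^{\bar xo}$ passes through $z$, and by (H2) it contains $A(z)$. As $A(z)\subset N$, \eqref{E:avoid} shows that $\sfd_o(A(z))$ is $\Leb^1$-null.

Now $z\in A_{t,o}$ implies $\sfd_o(z)/(1-t)\in\sfd_o(A(z))$, so this happens only for a null set of $t$. Since $o\notin A_{t,o}$ for $t<1$, Fubini's theorem gives the claim.

\textbf{Step 3.}
If $\lambda=\mm$, the claim contradicts non-degeneracy. If $\lambda=\nu$, pick $t$ such that $\mm(A_{t,o})=0$ and $\gamma_t^{xo}\notin N$ for $\nu$-a.e.\ $x\in A$. There is then a compact $A'\subset A$ with $\nu(A')>0$ and $A'_{t,o}\cap N=\emptyset$. Since $\nu\ll\mm$ outside $N$, we get $\nu(A'_{t,o})=0$, again a contradiction.
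\end{proof}

\section{A branching distance on the square}\label{S:metric}

Points of the plane are written $p=(s,x)$, and $s$ is called time.

\subsection{Cuts and walls}
Fix a smooth radial probability density $\beta$ supported in the unit disc and positive at the origin. Let $\bar\beta$ be its one-dimensional marginal and put $\bar\beta_R(x)=R^{-1}\bar\beta(x/R)$. We begin by discretizing $\beta$ with a hard-core thinning of Mat\'ern type.

\begin{lemma}\label{L:discrete}
Let $\Lambda\ge1$ and $\ve>0$. For all small $R>0$ there is a probability measure $P$ on a finite $\Lambda R$-separated subset of the unit disc such that
\[
\Big|\int\bar\beta_R(x-z\cdot e)\,P(dz)-\bar\beta(x)\Big|\le\ve\qquad\text{for all }x\in\R,\ |e|=1.
\]
\end{lemma}

\begin{proof}
Tile the plane by squares $S$ of side $\Lambda R$. Independently, give each square a uniform point $z_S\in S$ and a uniform label in $[0,1]$. Keep a square if its label exceeds those of its eight neighbours, which happens with probability $1/9$. The kept points are $\Lambda R$-separated. Set
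\[
P'=9(\Lambda R)^2\sum_{S\text{ kept}}\beta(z_S)\delta_{z_S},\qquad F(x,e)=\int\bar\beta_R(x-z\cdot e)\,P'(dz).
\]
The mean of $F(x,e)$ is $\bar\beta*\bar\beta_R(x)$, which tends uniformly to $\bar\beta(x)$.

Only $O(R^{-1})$ squares can contribute to $F(x,e)$, each by $O(R)$. Squares whose indices are congruent modulo $3$ contribute independently. By Hoeffding's inequality, a deviation of fixed size from the mean has probability at most $Ce^{-1/(CR)}$. The function $F$ is $O(R^{-2})$-Lipschitz and vanishes for $|x|\ge2$. A union bound over a net of $O(R^{-4})$ points therefore gives realizations with $\sup|F-\bar\beta|\to0$ as $R\to0$. Integrating in $x$ shows that the mass of $P'$ tends to $1$, and we normalize.
\end{proof}

Put $\omega_k=3^k$ and $h_k=\pi/\omega_{k+1}$. Let $E_k$ be the space of functions
\[
y(s)=z\cdot(\cos\omega_ks,\sin\omega_ks),\quad z\in\R^2,\qquad\|y\|:=\omega_k|z|=\big(y'(s)^2+\omega_k^2y(s)^2\big)^{1/2}.
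\]
Let $L\ge8$ be the absolute constant chosen in Lemma \ref{L:pattern} below. Set $\kappa_0=1/4$ and $\kappa_1=1/(4L)$, and let $P_0$ be the uniform probability on $Z_0=\{\pm\frac14\sin s\}$.

For $k\ge1$, given $\kappa_k$, apply Lemma \ref{L:discrete} with $\Lambda=3L$ and dilate by $R_k:=\kappa_k/\omega_k$. This produces $\kappa_{k+1}=\omega_{k+1}R_{k+1}$ and a probability $P_k$ on a finite set $Z_k\subset E_k$. We can arrange that, for all $k\ge0$,
\begin{equation}\label{E:sep}
\kappa_{k+1}\le\kappa_k/L,\qquad\|y\|\le\kappa_k,\qquad\|y-\tilde y\|\ge L\kappa_{k+1}\qquad(y\ne\tilde y\text{ in }Z_k),
\end{equation}
and that, for $k\ge1$,
\begin{equation}\label{E:equi}
\sup_{s,x}\Big|\int\bar\beta_{R_{k+1}}(x-y(s))\,P_k(dy)-\bar\beta_{R_k}(x)\Big|\le2^{-k-1}\bar\beta_{R_1}(0).
\end{equation}

A \emph{cut} is the graph of $c=\sum_{k\ge0}y_k$, where $y_k\in Z_k$. Cuts have slopes less than $1/3$ in absolute value. We give them the product probability $\PP=\bigotimes P_k$.

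Let $\xi$ be an independent variable with density $\bar\beta$, and let $k\ge1$. By \eqref{E:equi}, the densities of $y_k(s)+\dots+y_{l-1}(s)+R_l\xi$ converge uniformly in $(s,x)$ as $l\to\infty$. Hence $\sum_{j\ge k}y_j(s)$ has a bounded, jointly continuous density $n_k(s,x)$, and $n_1(0,0)>0$.

A \emph{wall of level $k$} is the set $W$ of cuts with prescribed $y_0,\dots,y_k$. These walls form a finite family $\W_k$. We write $m_W=\PP(W)$ and $c_W=y_0+\dots+y_k$. For $c\in W$, the remainder $\tau=c-c_W$ satisfies
\begin{equation}\label{E:tail}
|\tau'|<2\kappa_{k+1},\quad|\tau|<w_k:=\frac{2\kappa_{k+1}}{\omega_{k+1}},\quad\tau(s+h_k)=\tau(s+h_{k-1})=-\tau(s).
\end{equation}
The last identities hold because the ratios of the frequencies are odd. Define
\[
S_W=\{|x-c_W(s)|\le w_k\},\qquad\psi_W(s,x)=\PP(c\in W,\ c(s)<x),
\]
and $\Psi(s,x)=\PP(c(s)<x)$.

The function $\psi_W$ is Lipschitz and locally constant outside $S_W$. Its derivative $\partial_x\psi_W=m_W\,n_{k+1}(s,x-c_W(s))$ is continuous. If $V\subset W$ is a wall of level $l\ge k$, then $\psi_V$ increases along the curves $x=c_W(s)+2\kappa_{k+1}s+\text{const}$, and decreases along those with the opposite sign. Thus, almost everywhere,
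\begin{equation}\label{E:cone}
|\partial_s\psi_V+c_W'\,\partial_x\psi_V|\le2\kappa_{k+1}\,\partial_x\psi_V.
\end{equation}
Apply this to each level-$l$ wall $V\subset W$ with its own axis $c_V$, and sum. It follows that $\partial_s\psi_W$ is the uniform limit of the continuous functions $-\sum_Vc_V'\partial_x\psi_V$ as $l\to\infty$. So $\psi_W$ is $C^1$, and \eqref{E:cone} holds everywhere.

By \eqref{E:cone}, $\sum_{W\in\W_k}|\nabla\psi_W|\le2\partial_x\Psi$ is bounded independently of $k$. Moreover, the functions
\[
\Phi_k(p,v)=\sum_{W\in\W_k}|\partial_s\psi_W(p)+v\,\partial_x\psi_W(p)|
\]
satisfy $0\le\Phi_l-\Phi_k\le4\kappa_{k+1}\partial_x\Psi$ for $l\ge k$. They are therefore equicontinuous on compact sets.

\subsection{The distance}
Let $\delta(p,q)$ be the probability that exactly one of $p,q$ lies above the cut. From now on $C$ denotes constants that depend only on the construction. Since the cuts are Lipschitz and $c(s)$ has bounded density,
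\begin{equation}\label{E:delta}
\sum_{W\in\W_k}|\psi_W(p)-\psi_W(q)|\le\delta(p,q)\le C|p-q|.
\end{equation}
By \eqref{E:cone} and $n_1(0,0)>0$, the two functions $\psi_W$ of level $0$ have independent gradients at the origin. We can thus fix a small square
\[
X=\{|s+x|\le r_0,\ |s-x|\le r_0\},\qquad r_0<1,
\]
such that on $X':=2X$, for all $k$ and $|v|\le1$,
\[
\delta(p,q)\ge C^{-1}|p-q|,\qquad\partial_x\Psi\ge C^{-1},\qquad\Phi_k(\cdot,v)\ge C^{-1}.
\]
Let $\sfd$ be the length distance induced by $\delta$ on $X$. It is bi-Lipschitz to the Euclidean distance, and it is geodesic because $X$ is compact.

Call a segment $pq$ \emph{steep} if $|x_p-x_q|\ge|s_p-s_q|/2$. Such a segment crosses each cut at most once, and all cuts in the same direction. Hence
\begin{equation}\label{E:steep}
\sfd(p,q)=|\Psi(p)-\Psi(q)|\qquad\text{if $pq\subset X$ is steep.}
\end{equation}

We will also use the following fact. Let $p,o\in X$, and consider a graph that starts at $p$ and runs towards the time of $o$ with slopes in $[-1,1]$. It stays in $X$ as long as $|x-x_o|\le|s-s_o|$. Indeed, the values of $s\pm x$ on it lie between those at $p$ and at $o$.

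\subsection{The distance from a point}
Fix $o\in X$ and measure time from $o$, so that $o=(0,x_o)$. We consider $s>0$; the other half-plane is treated in the same way. Properties \eqref{E:sep} and \eqref{E:tail} are unaffected by translating or reversing time.

A \emph{pattern of level $k$} is a choice of signs $\sigma\in\{\pm1\}^{\W_k}$. Define
\[
\phi_W=\psi_W+\psi_W(o)-m_W,\qquad u_k=1-\sum_{W\in\W_k}|\phi_W|,\qquad U_\sigma=1-\sum_{W\in\W_k}\sigma_W\phi_W.
\]
By \eqref{E:delta}, $u_k$ and $U_\sigma$ are $1$-Lipschitz for $\delta$. Since $\phi_W$ is additive over sub-walls, $u_{k+1}\le u_k\le U_\sigma$. Since $m-|a+b-m|\ge|a-b|$ for $a,b\in[0,m]$, we also have $u_k\ge|\Psi-\Psi(o)|$.

The next lemma says that the walls can be crossed in the directions prescribed by a minimizing pattern, with room to spare.

\begin{lemma}\label{L:pattern}
Let $p=(s_0,x_0)$ with $h_k\le s_0<h_{k-1}$, and write $\kappa=\kappa_{k+1}$. There are a pattern $\sigma$ of level $k$ with $U_\sigma(p)=u_k(p)$ and a smooth function $b$ on $[0.8s_0,1.2s_0]\times\R$ such that $|b|\le3/4$, $|\nabla b|\le C/s_0$, and
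\begin{equation}\label{E:margin}
\sigma_W(c_W'-b)\ge3\kappa\quad\text{on }S_W,\qquad W\in\W_k.
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 and 2 all constants are absolute; in particular they do not depend on $L\ge8$. Write $h=h_{k-1}$, so that $h/3\le s_0<h$.

\textbf{Step 1.}
By \eqref{E:tail}, each cut of $W\in\W_k$ satisfies
\[
|\tau(s_0)+\tau(0)|=|\tau(s_0)-\tau(h)|\le2\kappa(h-s_0).
\]
Put $\zeta_W=x_0+x_o-c_W(s_0)-c_W(0)$. If $\zeta_W>2\kappa(h-s_0)$, every cut of $W$ passes below $p$ or below $o$, so $\phi_W(p)\ge0$. If $\zeta_W<-2\kappa(h-s_0)$, none passes below both, so $\phi_W(p)\le0$. We can therefore choose $\sigma$ with
\[
\sigma_W\phi_W(p)\ge0,\qquad\sigma_W\zeta_W\ge-2\kappa(h-s_0).
\]
In particular $U_\sigma(p)=u_k(p)$. If $\sigma_W=-1$ and $\sigma_V=1$, then $D=c_W-c_V$ satisfies
\begin{equation}\label{E:order}
D(s_0)+D(0)=\zeta_V-\zeta_W\ge-4\kappa(h-s_0).
\end{equation}

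\textbf{Step 2.}
Let $j\le k$ be the first level at which $W$ and $V$ differ, and put $\omega=\omega_j$. Then $D=y+R$, where $y\in E_j$ and
\[
\|y\|\ge L\kappa_{j+1},\qquad|R'|\le4\kappa_{j+1},\qquad\omega|R|\le2\kappa_{j+1}.
\]
Fix $s\in[0.8s_0,1.2s_0]$ and let $\vartheta=\omega(s-s_0/2)$. Since $\omega s_0<\pi$, we have $\vartheta\le0.7\pi$, and so $\omega^{-1}\sin\vartheta\ge s_0/C$. The addition formulas give
\begin{equation}\label{E:trig}
y(s_0)+y(0)=2\cos(\omega s_0/2)\,\big[\,y(s)\cos\vartheta-y'(s)\,\omega^{-1}\sin\vartheta\,\big].
\end{equation}
We claim that
\begin{equation}\label{E:crude}
y'(s)\le C\big(|D(s)|/s_0+\kappa_{j+1}\big).
\end{equation}

If $j=k$, then $R=0$ and $\cos(\omega s_0/2)\ge(h-s_0)/h$. By \eqref{E:order}, the bracket in \eqref{E:trig} is at least $-2\kappa h\ge-6\kappa s_0$, and \eqref{E:crude} follows.

If $j<k$, then $\cos(\omega s_0/2)\ge1/2$. The coefficient $\alpha$ of $y(s)$ in \eqref{E:trig} satisfies $|2-\alpha|\le C\omega s_0$. Therefore
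\[
\alpha y(s)+R(s_0)+R(0)=\alpha D(s)+(2-\alpha)R(s)+O(\kappa_{j+1}s_0)=\alpha D(s)+O(\kappa_{j+1}s_0).
\]
The right-hand side of \eqref{E:order} is at least $-8\kappa_{j+1}s_0$, so \eqref{E:crude} follows again.

Separation now improves this bound. We have
\[
L\kappa_{j+1}\le|y'(s)|+\omega|y(s)|\le2y'(s)_+-y'(s)+\pi|D(s)|/s_0+2\kappa_{j+1}.
\]
Together with \eqref{E:crude} and $D'\le y'+4\kappa_{j+1}$, this gives
\[
D'(s)\le C_0|D(s)|/s_0-(L-C_0)\kappa_{j+1}
\]
for an absolute constant $C_0$. We fix $L=3C_0+8$ and obtain
\begin{equation}\label{E:key}
c_W'(s)-c_V'(s)\le C_0\,\frac{|c_W(s)-c_V(s)|}{s_0}-(2C_0+8)\kappa.
\end{equation}

\textbf{Step 3.}
Let $b_0(s,x)$ be the maximum of $-3/4$ and of the numbers
\[
c_W'(s)+4\kappa-\frac{C_0}{s_0}\big(|x-c_W(s)|-w_k\big)_+,\qquad\sigma_W=-1.
\]
Since $|c_W'|\le1/3$ and $\kappa\le1/32$, we have $|b_0|\le3/4$. Since $|c_W''|\le C\omega_k\le C/s_0$, the function $b_0$ is $C/s_0$-Lipschitz. Clearly $b_0\ge c_W'+4\kappa$ on $S_W$ when $\sigma_W=-1$.

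If $\sigma_V=1$ and $(s,x)\in S_V$, then $|c_W-c_V|\le(|x-c_W|-w_k)_++2w_k$. As $w_k\le\kappa s_0$, inequality \eqref{E:key} yields $b_0\le c_V'-4\kappa$ on $S_V$. Take for $b$ a mollification of $b_0$ with $|b-b_0|\le\kappa$.
\end{proof}

In the situation of the lemma, call a $C^1$ graph $x=\gamma(s)$ \emph{calibrated} if $|\gamma'-b(s,\gamma)|\le\kappa$. By \eqref{E:tail} and \eqref{E:margin}, $\sigma_W(c'-\gamma')>0$ wherever $\gamma$ meets a cut $c\in W$. So $\gamma$ crosses each cut at most once, in the direction prescribed by $\sigma_W$. Consequently, if a calibrated graph in $X$ joins $q$ to $q'$ and $s_q\le s_{q'}$, then
\begin{equation}\label{E:calib}
\sfd(q,q')=\delta(q,q')=U_\sigma(q')-U_\sigma(q).
\end{equation}
Likewise, \eqref{E:cone} and \eqref{E:margin} give
\begin{equation}\label{E:speed}
dU_\sigma(1,b)=\Phi_k(\cdot,b).
\end{equation}

\begin{proposition}\label{P:distance}
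On $X\cap\{h_k\le s<h_{k-1}\}$ we have $\sfd_o=u_k$. In particular, $\sfd_o\le U_\sigma$ on $X\cap\{0<s<h_{k-1}\}$ for every pattern $\sigma$ of level $k$.
\end{proposition}

\begin{proof}
Let $u$ be the function equal to $u_k$ on $\{h_k\le s<h_{k-1}\}$ for each $k$. As the $u_k$ decrease, it suffices to prove that $u=\sfd_o$.

\textbf{Step 1.}
We first show that $u_k=u_{k+1}$ on the line $s=h_k$. Let $V\in\W_k$ and $x^*=c_V(h_k)+c_V(0)-x_o$. By \eqref{E:tail}, a cut of $V$ passes above $o$ exactly when it passes below $(h_k,x^*)$. Hence every $W\in\W_{k+1}$ contained in $V$ satisfies
\[
\phi_W(h_k,x)=\psi_W(h_k,x)-\psi_W(h_k,x^*).
\]
These numbers all have the same sign, so $\sum_{W\subset V}|\phi_W|=|\phi_V|$ on this line. We also note that
\[
u_l(o)\le\sum_{W\in\W_l,\ o\in S_W}m_W\le\PP(|c(0)-x_o|\le2w_l)\longrightarrow0\qquad(l\to\infty).
\]
Let $h_k\le s_p<h_{k-1}$. Split any curve from $o$ to $p$ at its first visits to the lines $s=h_l,h_{l-1},\dots,h_k$. Since each $u_j$ is $1$-Lipschitz for $\delta$, the length of the curve is at least $u_k(p)-u_l(o)$. Thus $u\le\sfd_o$.

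\textbf{Step 2.}
If $op$ is steep, then $\sfd_o(p)=|\Psi(p)-\Psi(o)|\le u(p)$ by \eqref{E:steep}.

Otherwise apply Lemma \ref{L:pattern} at $p$, and follow the solution of $\gamma'=b(s,\gamma)$ backwards from $p$. Stop at the time $0.8s_p$, or at the first point $p_1$ for which $op_1$ is steep, whichever comes first. This curve lies in $X$, and by \eqref{E:calib} its endpoint $p_1$ satisfies
\[
u(p_1)\le U_\sigma(p_1)=u(p)-\sfd(p,p_1).
\]
Repeat from $p_1$. Either we reach a point $p_n$ with $op_n$ steep, or $p_n\to o$. Since $u\ge0$, in both cases $\sfd_o(p)\le u(p)$.
\end{proof}

\section{Contraction of two mutually singular measures}\label{S:contraction}

A \emph{signed sum of level $k$} is a function $U=\mathrm{const}+\sum_{W\in\W_k}\pm\psi_W$. Signed sums are $C^1$ and satisfy $|\nabla U|\le C$. On the regular part of their level curves we use the coarea measure $\mu_U=|\nabla U|^{-1}\mathcal H^1$.

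\subsection{Decomposition of the square}
Fix $o=(0,x_o)\in X$ as before, and parameters $a\in[0.6,0.8]$ and $\theta\in[0,1]$. Remove from the plane the lines $|x-x_o|=a|s|$ and the rectangles
\[
\max\{|s|,\ |x-x_o|/a\}=(1.1)^{n+\theta},\qquad n\in\mathbb Z.
\]
The remaining open trapezoids that meet $X$ are called \emph{cells}. The \emph{size} $\ell$ of a cell $Q$ is the supremum of the above maximum over $Q$. Thus $\ell\le C$, and $\sfd_o$ is comparable to $\ell$ on $Q\cap X$.

Given $t>0$, a point of $Q$ is \emph{inner} if its Euclidean distance from $\partial Q$ is at least $\sqrt t\,\ell$. If $(a,\theta)$ is chosen uniformly at random, each $p\in X\setminus\{o\}$ fails to be inner with probability at most $C\sqrt t$.

\begin{lemma}\label{L:classes}
For each cell $Q$, the set $Q\cap X$ has a finite Borel partition into \emph{classes} $Y$. Each class comes with a signed sum $U$ of some level $k$, where $\ell\le Ch_k$, and with a smooth vector field $B$ on $Q$, such that the following hold.
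\begin{itemize}
\item[(1)] $U=\sfd_o$ on $Y$. On $Q\cap X'$ we have $|B|\le C$, $|\nabla B|\le C/\ell$, $dU(B)\ge C^{-1}$ and
\[
|dU(B)(p)-dU(B)(q)|\le\varpi(|p-q|/\ell).
\]
Here $\varpi$ is a modulus of continuity depending only on the construction.
\item[(2)] Let $t\le C^{-1}$ and let $p\in Y$ be inner. Let $T(p)$ be the point where the integral curve of $-B$ from $p$ reaches the level $U=(1-t)U(p)$. Then every $q$ with
\[
U(q)=(1-t)U(p),\qquad|q-T(p)|\le\eta:=C^{-1}\kappa_{k+1}t\ell
\]
belongs to $Y\cap\{p\}_{t,o}$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that, by (1), the flow time from $p$ to $T(p)$ is comparable to $t\ell$. So for small $t$ all the points and curves below stay in $Q\cap X'$.

\textbf{Step 1.}
Suppose that $|x-x_o|>a|s|$ on $Q$. Take a single class, $k=0$, and $U=\pm(\Psi-\Psi(o))$, which equals $\sfd_o$ by \eqref{E:steep}.

Let $o'$ be the image of $o$ under the homothety of ratio $1-\ve_0\ell$ about the centre of $X$. Then $X$ contains a disc of radius $\ell/C$ about $o'$. If the constant $\ve_0$ is small enough, all segments from $Q$ to this disc are steep. Put $B(q)=(q-o')/\ell$. Then (1) follows from $|\partial_s\Psi|\le\partial_x\Psi/3$ and the uniform continuity of $\nabla\Psi$.

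We have $T(p)=p+\lambda(o'-p)$ with $\lambda$ comparable to $t$. So every $q$ as in (2) lies on a segment from $p$ to the disc. Hence $q\in X$, and (2) follows from \eqref{E:steep}.

\textbf{Step 2.}
Suppose that $|x-x_o|<as$ on $Q$. Apply Lemma \ref{L:pattern} at every point of $Q\cap X$. Only finitely many patterns occur. For each of them keep one function $b$; it is defined on all of $Q$. List these patterns in order of non-decreasing level.

Call a pattern of level $k$ \emph{admissible} at $p$ if $s_p<h_{k-1}$. In that case $U_\sigma(p)\ge\sfd_o(p)$ by Proposition \ref{P:distance}. Assign $p$ to the first admissible pattern with $U_\sigma(p)=\sfd_o(p)$, which exists by the same proposition. This defines the classes; compare the proof of the evolution estimate in \cite{CH}. Take $U=U_\sigma$ and $B=(1,b)$. Then (1) follows from \eqref{E:speed} and the equicontinuity of the $\Phi_k$.

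Let $p,q$ be as in (2), and let $\gamma$ solve $\gamma'=b(s,\gamma)$ through $p$. Then $s_p-s_q$ is comparable to $t\ell$, and $e=x_q-\gamma(s_q)$ satisfies $|e|\le2\eta$. The graph
\[
\tilde\gamma(s)=\gamma(s)+e\,\frac{s_p-s}{s_p-s_q}
\]
joins $q$ to $p$, and $|\tilde\gamma'-b(s,\tilde\gamma)|\le C\eta/(t\ell)$. It is therefore calibrated, provided the constant in the definition of $\eta$ is large enough. It has slopes in $[-1,1]$ and stays in $Q$, so it lies in $X$.

The pattern $\sigma$ is admissible at $q$, and \eqref{E:calib} gives
\[
\sfd_o(q)\le U_\sigma(q)=\sfd_o(p)-\sfd(p,q)\le\sfd_o(q).
\]
Hence $q\in\{p\}_{t,o}$. Finally, any earlier pattern $\sigma'$ is admissible at $p$, so $U_{\sigma'}(p)>\sfd_o(p)$. Therefore
\[
U_{\sigma'}(q)\ge U_{\sigma'}(p)-\sfd(p,q)>\sfd_o(q),
\]
and $q\in Y$.
\end{proof}

\subsection{The singular measure}
By Lemma \ref{L:classes}(1) there is $c_*>0$ such that $|\nabla U|\ge c_*$ on $Q\cap X'$ for every class. A \emph{$k$-arc} is an arc $I\subset X'$ of length at most $1$, contained in a level set of a signed sum $U$ of level at most $k$, along which $|\nabla U|\ge c_*$.

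\begin{lemma}\label{L:osc}
Let $k\ge0$ and let $\rho$ be positive and continuous on $X'$. There are continuous functions $g_\lambda$ with $|g_\lambda|\le1$ such that, as $\lambda\to\infty$, $g_\lambda\to0$ weakly in $L^2(X)$,
\[
\sup_{k\text{-arcs }I}\Big|\int_I\rho g_\lambda\,d\mu_U\Big|\to0,\qquad\liminf\int_X\sqrt\rho\,g_\lambda^2\ge\frac14\int_X\sqrt\rho.
\]
\end{lemma}

\begin{proof}
Up to constants there are finitely many signed sums of level at most $k$, and their gradients are uniformly continuous. So in each square $S$ of a sufficiently fine grid we can choose a unit vector $e_S$ with the following property: its scalar product with the unit tangent of any $k$-arc in $S$ is bounded away from zero.

Take continuous cutoffs $0\le\chi_S\le1$, supported in the interior of $S$, with $\int_X\sqrt\rho\,\sum\chi_S^2\ge\frac12\int_X\sqrt\rho$. Put
\[
g_\lambda(p)=\sum_S\chi_S(p)\cos(\lambda\,e_S\cdot p).
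\]
Then $g_\lambda\to0$ and $g_\lambda^2\to\frac12\sum\chi_S^2$ weakly.

Cut a $k$-arc into a bounded number of short pieces. On each piece that meets the support of $\chi_S$, use $v=e_S\cdot p$ as a parameter. This gives integrals $\int F(v)\cos\lambda v\,dv$ over bounded intervals, with $F$ in a bounded equicontinuous family. They tend to zero uniformly.
\end{proof}

We define positive continuous functions $\rho_j$ on $X'$ recursively, starting with $\rho_0=1$, $\Delta_0=1$ and $k_0=0$. Write
\[
H_j=\int_X\sqrt{\rho_j},\qquad\varphi_j=(1-\sqrt{\rho_j})_+.
\]
Given $\rho_0,\dots,\rho_{j-1}$, choose $0<\Delta_j<\Delta_{j-1}/2$ such that
\begin{equation}\label{E:low}
\rho_i(p)\le(1+1/j)\rho_i(q)\qquad\text{for }i<j,\ |p-q|\le\sqrt{\Delta_j}.
\end{equation}
Choose $k_j>k_{j-1}$ with $h_{k_j}\le\Delta_j^2$, and let $\eta_j=\kappa_{k_j+1}\Delta_j^2$. Apply Lemma \ref{L:osc} to $k_j$ and $\rho_{j-1}$, and set
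\[
\rho_j=\rho_{j-1}(1+a_jg_\lambda),\qquad a_j=\frac1{2\sqrt j}.
\]
We take $\lambda$ so large that three conditions hold. First, for all $i<j$ and all $k_j$-arcs $I$ of length at least $\eta_j$,
\begin{equation}\label{E:high}
\Big|\int_I(\rho_j-\rho_{j-1})\,d\mu_U\Big|\le2^{-j}\int_I\rho_i\,d\mu_U.
\end{equation}
Second, for $\varphi\in\{1,\varphi_0,\dots,\varphi_{j-1}\}$,
\[
\Big|\int_X\varphi\,(\rho_j-\rho_{j-1})\Big|\le2^{-j-1}\Leb^2(X).
\]
Third, $H_j\le(1-a_j^2/50)H_{j-1}$. The last condition can be met because $\sqrt{1+v}\le1+v/2-v^2/12$ for $|v|\le1$.

Let $\nu$ be a weak limit point of the measures $\nu_J=\rho_J\Leb^2|_X$. Then $\nu(X)\ge\Leb^2(X)/2$. Since $\sum a_j^2=\infty$, we have $H_j\to0$. Both $1-\varphi_j$ and $\varphi_j\rho_j$ are at most $\sqrt{\rho_j}$, so
\[
\int_X(1-\varphi_j)\,d\Leb^2+\int_X\varphi_j\,d\nu\le2H_j+2^{-j}\Leb^2(X)\longrightarrow0.
\]
As $0\le\varphi_j\le1$, the measures $\nu$ and $\Leb^2$ are mutually singular.

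\subsection{Proof of Theorem \ref{T:2}}
Assertion (i) has just been proved. Below, $o(1)$ denotes quantities that tend to zero as $t\to0$, uniformly in $J$, in the base point $o$, in the compact set $A\subset X$, and in the cells and classes.

\textbf{Step 1.}
Fix a class $Y$. Let $K$ be the set of inner points of $A\cap Y$, and let $K'=A_{t,o}\cap Y$. We claim that
\begin{equation}\label{E:oneclass}
\nu_J(K)\le(1+o(1))\,\nu_J(K').
\end{equation}

Given $r>0$, let $M$ be the set of points of the curve $\{U=r\}$ whose distance from $K$ along that curve is less than $\eta'$. Here $\eta'$ is a small fixed multiple of $\eta$. For small $t$, the flow of $-B$ defines an injective $C^1$ map $T:M\to\{U=(1-t)r\}$.

The flux of $B$ through a level curve is the measure $dU(B)\,\mu_U$. By Liouville's formula, $T$ multiplies it by
\[
\exp\Big(-\int\operatorname{div}B\Big)=1+O(t),
\]
the integral being taken along the flow line. By Lemma \ref{L:classes}(1), $T$ therefore preserves $\mu_U$ up to a factor $1+o(1)$, and it preserves length up to a factor $C$. By Lemma \ref{L:classes}(2) and the choice of $\eta'$, we get $T(M)\subset K'$. All components of $M$ and of $T(M)$ have length at least $\eta/C$.

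Define $j$ by $\Delta_{j+1}\le t\ell<\Delta_j$. Since $\ell\le C$, we have $j\to\infty$ uniformly as $t\to0$. For small $t$, the bound $\ell\le Ch_k$ gives $k\le k_{j+1}$, and hence $\eta/C\ge\eta_{j+1}$. So $M$ and $T(M)$ can be cut into $k_{j+1}$-arcs of length at least $\eta_{j+1}$.

Let $i=\min\{j,J\}$. Sum \eqref{E:high} over the indices greater than $j$. This shows that, on each of $M$ and $T(M)$, the integrals of $\rho_J$ and $\rho_i$ agree up to a factor $1+O(2^{-j})$.

On the other hand, $|T(p)-p|\le Ct\ell\le\sqrt{\Delta_j}$. By \eqref{E:low} and $a_j\to0$, it follows that $\rho_i(p)\le(1+o(1))\rho_i(T(p))$. Altogether,
\begin{align*}
\int_{K\cap\{U=r\}}\rho_J\,d\mu_U&\le(1+o(1))\int_M\rho_i\,d\mu_U\le(1+o(1))\int_{T(M)}\rho_i\,d\mu_U\\
&\le(1+o(1))\int_{K'\cap\{U=(1-t)r\}}\rho_J\,d\mu_U.
\end{align*}
Integration in $r$ and the coarea formula give \eqref{E:oneclass}.

\textbf{Step 2.}
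By averaging, we can choose $(a,\theta)$ so that the points of $A$ that are not inner have $\nu_J$-measure at most $C\sqrt t\,\nu_J(A)$. The classes are disjoint, so summing \eqref{E:oneclass} yields
\begin{equation}\label{E:final}
\nu_J(A_{t,o})\ge(1-o(1))\,\nu_J(A).
\end{equation}
The case $J=0$ is the Lebesgue measure.

To pass to $\nu$, let $A^r$ be the closed $r$-neighbourhood of $A$ in $X$. Along the subsequence defining $\nu$,
\[
(1-o(1))\,\nu(A)\le(1-o(1))\liminf_J\nu_J(A^r)\le\limsup_J\nu_J((A^r)_{t,o})\le\nu((A^r)_{t,o}).
\]
The sets $(A^r)_{t,o}$ decrease to $A_{t,o}$ as $r\to0$. Thus \eqref{E:final} holds for $\nu$ as well.

Since $(A_{t,o})_{t',o}\subset A_{t+t'-tt',o}$, we can iterate. Both measures then satisfy the inequality of Definition \ref{D:contraction} with a positive non-increasing function on $[0,1)$ that tends to $1$ at $0$. Such a function dominates a continuous $f$, positive on $[0,1)$, with $f(0)=1$ and $f(1)=0$. Taking $A=X$ and $t$ close to $1$ shows that every $o\in X$ belongs to the support of $\nu$. This proves (ii).

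\textbf{Step 3.}
If $p\ne o$, then $I(p,o)$ has non-empty interior. To see this, choose $(a,\theta)$ so that $p$ lies in a cell, and let $t$ vary in Lemma \ref{L:classes}(2).

Let $\lambda,\lambda'\in\{\Leb^2|_X,\nu\}$, possibly equal. For every $p\in X$ we have $\lambda'(X_{t,p})\ge f(t)\lambda'(X)$. Letting $t\to0$, we see that $\lambda'$-a.e.\ $z$ belongs to $I(p,q)$ for some $q\ne z$. For such $z$, the set
\[
H(p,z)=\{q':z\in I(p,q')\}
\]
contains $I(z,q)$, and so it has positive $\lambda$-measure.

By Fubini's theorem, for $\lambda'$-a.e.\ $z$ we have $\lambda(H(p,z))>0$ for $\lambda$-a.e.\ $p$. The measure
\[
\frac{\mathbf 1_{H(p,z)}(q')}{\lambda(H(p,z))}\,\lambda(dp)\,\lambda(dq')
\]
then shows that $z$ is an inversion point of $\lambda$. This proves (iii). \qed

\end{document}
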